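\documentclass[letterpaper,11pt,leqno]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[colorlinks]{hyperref}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\reals}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\F}{\mathcal{F}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Sign Changes and Expectations of Functions of Martingale Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{\emph{Key Words}: diffusion, martingale, strong Markov property,
convexity, sign changes.}
\blfootnote{\emph{AMS 2020 Classification}: 60J60, 60J25, 60G44.}

\begin{abstract}
For an almost-continuous martingale diffusion $X$, Lowther proved that the
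function given by $f(t,X_t)=\E{g(X_T)|\F_t}$ inherits monotonicity, Lipschitz
continuity and convexity from $g$, and that it decreases in $t$ in the convex
case. We give a short proof of these results, in their full generality, which
does not use coupling. A path along which $f$ stays positive cannot meet a path
along which it stays negative, so $f(t,\cdot)$ has no sign changes beyond those
of $g$. All three properties follow from this after subtracting a straight line.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a real valued Markov process, fix a time $T$, and let $g$ be a
function for which $g(X_T)$ is integrable. We are interested in the shape of the
function $f$ satisfying
\begin{equation}\label{eqn:f}
f(t,X_t)=\E{g(X_T)|\F_t}
\end{equation}
for $t\le T$. Lowther \cite{Lowther} showed that monotonicity passes from $g$ to
$f(t,\cdot)$ for every almost-continuous diffusion, and that Lipschitz
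continuity and convexity do so when $X$ is also a martingale. The purpose of
this paper is to obtain all of this from one short argument about sign changes.

In finance, $f$ is the price of an option with payoff $g$, and its convexity has
been proved many times for solutions of $dX_t=\sigma(t,X_t)\,dW_t$. The backward
equation is used in \cite{Bergman}, stochastic flows in \cite{Karoui}, and a
time change in \cite{Janson}. A recent elementary proof \cite{Backhoff} uses
resolvents and an approximation of $\sigma$, assumed Lipschitz in $x$. The only
method that we know to have reached general strong Markov processes is the
coupling of Hobson \cite{Hobson}, in which two or three independent copies of
$X$ are run until they meet. This is the method of \cite{Lowther} and, for
continuous processes, of the survey \cite[Section 5]{BPS}.

We work on a filtered probability space
$(\Omega,\F,(\F_t)_{t\in\reals_+},\PP)$. It is harmless to take $\F$ complete,
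but the filtration need not be complete or right-continuous. The words
`increasing' and `decreasing' are meant in the weak sense. The processes
considered are those of \cite[Definition 1.1]{Lowther}.

\begin{definition}\label{defn:acd}
A real valued adapted process $X$ with cadlag paths is an
\emph{almost-continuous diffusion} if it is continuous in probability and has
the following two properties.
\begin{enumerate}
\item (Strong Markov property.) To each bounded Borel $g:\reals\to\reals$ and
$r\ge0$ there corresponds a Borel $\phi:\reals_+\times\reals\to\reals$ with
$\phi(\tau,X_\tau)=\E{g(X_{\tau+r})|\F_\tau}$ at all finite stopping times
$\tau$.
\item (No crossing without meeting.) If $Y,Z$ are independent cadlag copies of
$X$ and $t<T$, then there is zero probability that $Y_t<Z_t$ and $Y_T>Z_T$ while
$Y_s\ne Z_s$ throughout $(t,T)$.
\end{enumerate}
\end{definition}

Every continuous strong Markov process qualifies. We write $k\le g'\le K$ to say
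that all chords of $g$ have slope in the bounded interval $[k,K]$. The results
to be proved are Theorems 1.4, 1.5 and 1.6 of \cite{Lowther}, which we now
state. The first needs no martingale assumption.

\begin{theorem}\label{thm:inc}
Let $X$ be an almost-continuous diffusion, $t\le T$, and $g:\reals\to\reals$ be
increasing with $g(X_T)$ integrable. Then $\E{g(X_T)|\F_t}=f(X_t)$ for an
increasing $f:\reals\to\reals\cup\{\pm\infty\}$.
\end{theorem}

\begin{theorem}\label{thm:lip}
Let $X$ be an almost-continuous diffusion and a martingale, $t\le T$, and
$k\le g'\le K$. Then $\E{g(X_T)|\F_t}=f(X_t)$ for some $f:\reals\to\reals$ with
$k\le f'\le K$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $X$ be an almost-continuous diffusion and a martingale, $T\in\reals_+$, and
$g$ be convex and Lipschitz continuous. Then there is an
$f:[0,T]\times\reals\to\reals$, convex in $x$ and decreasing in $t$, which
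satisfies (\ref{eqn:f}) for each $t\in[0,T]$.
\end{theorem}

The remaining results of \cite{Lowther}, on the marginal support, are proved
there without coupling and are not discussed here.

Each of the three properties of $g$ says that $g$ does not cross certain lines
in a certain way. To make this precise, call a finite sequence of alternating
signs a \emph{sign pattern} of a function $h$ on $D\subseteq\reals$ if $h$ is
nonzero and takes those signs, in order, at some points $x_1<\dots<x_n$ of $D$.
For example, a convex function minus an affine one never has the pattern
$(-,+,-)$. The three theorems will be read off in Section \ref{sec:expectations}
from the following one, which is proved in Section \ref{sec:signs}.

\begin{theorem}\label{thm:signs}
Let $X$ be an almost-continuous diffusion, $t\le T$, and $g$ be Borel with
$g(X_T)$ integrable. There is a Borel $h:\reals\to\reals$ with
$h(X_t)=\E{g(X_T)|\F_t}$ and the following property. Set
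\[
D=\left\{x\in\reals:(x,h(x))\textrm{ is in the support of the law of }
(X_t,h(X_t))\right\},
\]
so that $\Prob{X_t\in D}=1$. Suppose that $\ell$ is a constant function, or that
$\ell$ is affine and $X$ is a martingale. Then every sign pattern of $h-\ell$ on
$D$ is a sign pattern of $g-\ell$ on $\reals$.
\end{theorem}

Statements of this kind are classical. For parabolic equations they go back to
Sturm \cite{Sturm}, and can be proved by using the maximum principle to follow
regions of constant sign; see Matano \cite{Matano}. For Markov transition
functions they come from the total positivity found by Karlin and McGregor
\cite{KM}. Evans and Williams \cite{EW} prove a forward version for Feller
space-time diffusions by means of annihilating particles. Subtracting lines in
order to deduce monotonicity and convexity is a standard device in total
positivity \cite{Karlin}. The idea of our proof is due to McKean \cite{McKean}
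who, for the Kolmogorov--Petrovskii--Piskunov equation, used optional stopping
to find a Brownian path along which a solution keeps its sign, and then used
that path as a barrier. These results assume an equation or a transition
function, which Definition \ref{defn:acd} does not supply. Our contribution is
to observe that McKean's idea needs only that definition, and that it shortens
the proofs of the theorems above.

The saving comes from applying optional stopping only to $X$ itself, on its own
filtration. So we do not have to carry the strong Markov property over to a
product filtration, introduce meeting times, or stop products of independent
martingales. There are no separate two-particle and three-particle arguments,
and the decrease in $t$ is just the tower property. The one substantial tool
that we quote is the optional section theorem. It is used once, and takes the
place of the fact, needed for coupling, that the first meeting time of two
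cadlag processes is a stopping time.

\section{The Strong Markov Property}\label{sec:markov}

From now on $X$ is an almost-continuous diffusion and $T$ is fixed. Call a Borel
function $u:[0,T]\times\reals\to\reals$ \emph{harmonic} if $u(T,X_T)$ is
integrable and
\[
u(\tau,X_\tau)=\E{u(T,X_T)|\F_\tau}
\]
for every stopping time $\tau\le T$. The harmonic functions form a vector space
containing the constants. If $X$ is a martingale then, by optional sampling,
this space contains all affine functions of $x$.

Definition \ref{defn:acd} looks a fixed time ahead, whereas we need to look
ahead to the fixed time $T$. The conversion is made by rounding the remaining
time, as in \cite[Lemma 2.1]{Lowther}.

\begin{lemma}\label{lem:harmonic}
If $g$ is Borel and $g(X_T)$ is integrable, then there is a harmonic $u$ with
$u(T,\cdot)=g$.
\end{lemma}
\begin{proof}
Choose bounded continuous $g_n$ with $\E{|g_n(X_T)-g(X_T)|}<2^{-n}$. By
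right-continuity and bounded convergence, there are $\delta_n>0$ with
\[
\E{\sup_{T\le s\le T+\delta_n}|g_n(X_s)-g(X_T)|}<2^{-n}.
\]
Let $\phi_{n,r}$ be the function which the strong Markov property assigns to
$g_n$ and $r$, and put
\[
r_n(s)=\delta_n\lceil(T-s)/\delta_n\rceil,\qquad
u_n(s,x)=\phi_{n,r_n(s)}(s,x).
\]
For a stopping time $\tau\le T$, the variable $r_n(\tau)$ is
$\F_\tau$-measurable and takes finitely many values, so
$u_n(\tau,X_\tau)=\E{g_n(X_{\tau+r_n(\tau)})|\F_\tau}$. As $\tau+r_n(\tau)$ lies
in $[T,T+\delta_n]$, this is within $2^{-n}$ of $\E{g(X_T)|\F_\tau}$ in $L^1$,
and so converges to it almost surely. For $s<T$, let $u(s,x)$ be the limit of
$u_n(s,x)$ where a finite limit exists, and zero elsewhere. Finally set
$u(T,\cdot)=g$, noting that $\E{g(X_T)|\F_\tau}=g(X_T)$ on $\{\tau=T\}$.
\end{proof}

\section{Sign Changes}\label{sec:signs}

We first show that a harmonic function which starts out positive has a chance of
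staying positive. The idea is to stop when it ceases to be positive. As the
function is only Borel, there need not be a first such time, so we use the
optional section theorem \cite[Theorem IV.84]{DM}. This holds for any filtration
(see also \cite[Theorem 2.8]{BB}), and reads as follows.

\begin{quote}
\emph{Let $H\subseteq\reals_+\times\Omega$ be optional, that is, in the
$\sigma$-algebra generated by the adapted cadlag processes. Then its projection
$\pi(H)$ onto $\Omega$ is in $\F$. For each $\epsilon>0$ there is a stopping
time $\tau$ such that $(\tau(\omega),\omega)\in H$ whenever
$\tau(\omega)<\infty$, and $\Prob{\tau<\infty}\ge\Prob{\pi(H)}-\epsilon$.}
\end{quote}

\begin{lemma}\label{lem:positive}
Let $u$ be harmonic and $t\le T$. If $A\in\F_t$ has positive probability and
$u(t,X_t)>0$ on $A$, then
\[
B=A\cap\left\{u(s,X_s)>0\textrm{ for all }s\in[t,T]\right\}
\]
has positive probability.
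\end{lemma}
\begin{proof}
The set of $(s,\omega)\in[t,T]\times A$ with $u(s,X_s(\omega))\le0$ is optional,
being the inverse image of a Borel set under the adapted cadlag process
$(s,X_s,1_A1_{\{s\ge t\}})$. Its projection is $A\setminus B$. So, for each $n$,
there is a stopping time $\tau_n$ with values in $[t,T]\cup\{\infty\}$ such that
$u(\tau_n,X_{\tau_n})\le0$ when $\tau_n<\infty$, and
\[
\Prob{A\cap\{\tau_n=\infty\}}\le\Prob{B}+1/n.
\]
As $u$ is harmonic and $A\in\F_t$,
\[
0<\E{1_Au(t,X_t)}=\E{1_Au(\tau_n\wedge T,X_{\tau_n\wedge T})}
\le\E{1_{A\cap\{\tau_n=\infty\}}|u(T,X_T)|}.
\]
If $\Prob{B}$ were zero, the right hand side would tend to zero.
\end{proof}

It now only remains to pick one path for each sign in the pattern.

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Take $u$ from Lemma \ref{lem:harmonic} and let $h=u(t,\cdot)$. If $t=T$ then
$h=g$ and there is nothing to prove, so assume $t<T$. The function
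$v(s,x)=u(s,x)-\ell(x)$ is harmonic.

Suppose that $h-\ell$ has alternating signs $\epsilon_1,\dots,\epsilon_n$ at
points $x_1<\dots<x_n$ of $D$, and surround these points by disjoint open
intervals $I_1,\dots,I_n$. The set of $(x,y)$ with $x\in I_i$ and
$\epsilon_i(y-\ell(x))>0$ is a neighborhood of $(x_i,h(x_i))$. By the definition
of $D$, the event $\{X_t\in I_i,\ \epsilon_iv(t,X_t)>0\}$ therefore has positive
probability. By Lemma \ref{lem:positive}, so does
\[
B_i=\left\{X_t\in I_i,\ \epsilon_iv(s,X_s)>0\textrm{ for all }s\in[t,T]\right\}.
\]

The second part of Definition \ref{defn:acd} says that, for $\PP\otimes\PP$-almost
every pair $(\omega,\omega')$,
\begin{equation}\label{eqn:order}
\begin{gathered}
X_t(\omega)<X_t(\omega')\textrm{ and }X_s(\omega)\ne X_s(\omega')
\textrm{ for all }s\in[t,T]\\
\Longrightarrow\quad X_T(\omega)<X_T(\omega').
\end{gathered}
\end{equation}
Since $B_1\times\dots\times B_n$ has positive product measure, we can choose
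$\omega_i\in B_i$ so that (\ref{eqn:order}) holds for each pair
$(\omega_i,\omega_{i+1})$. The two paths in such a pair are in increasing order
at time $t$. They never meet during $[t,T]$, because $v$ is positive along one
and negative along the other. Hence
\[
X_T(\omega_1)<\dots<X_T(\omega_n),
\]
and $g-\ell=v(T,\cdot)$ has the signs $\epsilon_1,\dots,\epsilon_n$ at these
points.
\end{proof}

\section{Conditional Expectations}\label{sec:expectations}

No further probability is needed beyond the tower property. In each proof, $h$
and $D$ are those given by Theorem \ref{thm:signs}, which applies to Lipschitz
$g$ because a martingale is integrable. Any function agreeing with $h$ on $D$
gives a version of the conditional expectation. So we check that $h$ has the
required shape on $D$, and then extend it by taking a supremum.

\begin{proof}[Proof of Theorem \ref{thm:inc}]
If $x<y$ in $D$ and $h(x)>c>h(y)$, then $h-c$ has the pattern $(+,-)$, which the
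increasing function $g-c$ does not have. So $h$ is increasing on $D$, and we
take $f(x)=\sup\{h(y):y\in D,\ y\le x\}$, with $\sup\emptyset=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
If a chord of $h$ on $D$ has slope above $K$, let $\ell$ be the line of slope
$K$ through its midpoint. Then $h-\ell$ has the pattern $(-,+)$, which is
impossible as $g-\ell$ is decreasing. In the same way, a chord of slope below
$k$ gives a line $\ell$ of slope $k$ and the pattern $(+,-)$, although $g-\ell$
is increasing. So all chords of $h$ on $D$ have slope in $[k,K]$. It follows
that
\[
f(x)=\sup_{y\in D}\big(h(y)+\min(k(x-y),K(x-y))\big)
\]
agrees with $h$ on $D$. Being a supremum of functions with slopes in $[k,K]$,
and finite at some point, $f$ is finite everywhere and satisfies $k\le f'\le K$.
\end{proof}

In the convex case we define $f$ for all times at once, in a way which makes its
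shape evident.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Choose $k,K$ with $k\le g'\le K$. Let $L_t$ be the set of affine functions
$\ell$ with slope in $[k,K]$ for which $\E{g(X_T)-\ell(X_T)|\F_t}\ge0$ almost
surely, and define
\[
f(t,x)=\sup_{\ell\in L_t}\ell(x).
\]
This is convex in $x$. It is decreasing in $t$, because the tower property gives
$L_t\subseteq L_s$ for $s\le t$. It is enough to show, for each fixed $t$, that
$f(t,\cdot)=h$ on $D$. This gives (\ref{eqn:f}) and, as the slopes are bounded,
also shows that $f$ is finite everywhere.

By the martingale property, a line $\ell$ with slope in $[k,K]$ is in $L_t$
exactly when $\ell(X_t)\le h(X_t)$ almost surely. This is equivalent to
$\ell\le h$ on $D$, since $\Prob{X_t\in D}=1$ and a closed half-plane of full
measure contains the support of the measure. In particular, $f(t,\cdot)\le h$ on
$D$.

For the reverse inequality, suppose that $x<y<z$ are in $D$ and that $h(y)$ lies
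strictly above the chord from $x$ to $z$. Raising that chord slightly gives a
line $\ell$ for which $h-\ell$ has the pattern $(-,+,-)$. This is impossible, as
$g-\ell$ is convex. So, for $y\in D$, the slope of a chord from $y$ to a point
of $D$ on its left is at most that of any chord from $y$ to a point of $D$ on
its right. All of these slopes are in $[k,K]$, by the previous proof. Let $m$ be
the supremum of $k$ and the slopes on the left. Then $m\in[k,K]$, and the line
of slope $m$ through $(y,h(y))$ is at most $h$ on $D$. It therefore belongs to
$L_t$, giving $f(t,y)\ge h(y)$.
\end{proof}

\end{document}
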